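\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, mathrsfs}
\usepackage{a4wide, url}
\usepackage[arrow, matrix]{xy}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Lex}{Lex}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Fam}{Fam}
\DeclareMathOperator{\Clop}{Clop}
\DeclareMathOperator{\Cocart}{Cocart}
\DeclareMathOperator{\Desc}{Desc}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator*{\colim}{colim}

\newcommand{\op}{\mathrm{op}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Stone}{\mathrm{Stone}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\To}{\Rightarrow}
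\newcommand{\wt}{\widetilde}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Con}[Thm]{Construction}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rk}[Thm]{Remark}

\begin{document}

\title{Duality and descent for fibred higher categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Grothendieck construction identifies fibrations over a higher category with functors on its opposite. We prove a corresponding theorem for fibrations that satisfy descent, in every finite dimension and with non-invertible cells in both the base and the fibres. Stacks over a \emph{regular} site are the finitary functors on its models. Stacks over a \emph{coherent} site are the maps from models to sheaves, both fibred over Stone spaces. Every conservative morphism of coherent sites is of effective lax descent. This extends Barr's embedding theorem, Makkai's duality theorems and Zawadowski's descent theorem to all finite dimensions. Coherence cannot be dropped: there is a 2-topos with enough points that is not recovered from its points, even from those with values in arbitrary topoi.
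\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Grothendieck introduced fibred categories in order to speak of descent, and they later became a basic tool of categorical logic. The two subjects meet in a series of theorems that describe the sheaves on a site through the \emph{models} of the site. Deligne \cite{sga4} proved that a coherent site has enough models. Barr \cite{barr1971, barr1986} embedded a regular category in the functors on its models. Makkai and Reyes \cite{makkaireyes} proved that models detect equivalences of pretopoi, and Makkai \cite{makkai1987, makkai1990} reconstructed pretopoi and exact categories from their models. Lurie \cite{lurieultra} extended the reconstruction to the whole topos of sheaves. Zawadowski \cite{zawadowski} used Makkai's duality to prove Pitts' conjecture that conservative morphisms of pretopoi are of effective lax descent; see also \cite{moerdijkvermeulen}.

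The fibrational side of this story is now available in higher dimensions. Hermida introduced 2-fibrations and studied their descent \cite{hermida1999, hermida2004}. Buckley \cite{buckley} settled the definition of fibred bicategory and proved that the Grothendieck construction is a triequivalence, and Nuiten \cite{nuiten} proved the corresponding theorem in every finite dimension. Stacks over two-dimensional sites go back to Street \cite{street1982a, street1982b}; for later developments see \cite{bourkegarner, caviglia, abellanmartini}. Less is known on the logical side. For sheaves of \emph{spaces}, Lurie \cite[Appendix A]{luriesag} proved the theorems of Deligne and Makkai--Reyes, and \cite{exodromy} gives a reconstruction theorem for spectral $\infty$-topoi. The enriched duality of Lack and Tendas \cite{lacktendas} needs covers that are stable under suitable cotensors. The natural covers of higher categories, the essentially surjective functors, are not stable even under the cotensor with an arrow.

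We set out to do for stacks what the Grothendieck construction does for fibrations: to describe them as functors into higher categories, with no descent condition left to check. The base $\B$ is an $(\infty,n+1)$-category with finite limits and finite covers. The fibres lie in the category $\V_m$ of $(\infty,n)$-categories that are trivial above a fixed dimension. For $n=m=2$ these are bicategories, as in \cite{buckley}.

When each cover is a single arrow we obtain an equivalence of $(n+1)$-categories
\[ \St(\B) \simeq \Fin(\Mod\B, \V_m) \]
between stacks and the functors on models that preserve filtered colimits (Theorem \ref{thm:regular}). For finite covers, the sheaves of models over Stone spaces form an opfibration $\Mod^+\B$ of $(n+1)$-categories, and the main result is an equivalence
\[ \St(\B) \simeq \Cocart(\Mod^+\B, \V_m^+) \]
with the maps of opfibrations into sheaves of $\V_m$-objects (Theorem \ref{thm:coherent}). Both are proved relative to a conservative morphism of sites, and this shows that such morphisms are of effective lax descent (Theorem \ref{thm:descent}). For $n=m=0$ these are the classical theorems. We know of no earlier version when $n,m\ge1$, even for Street's 2-topoi.

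The higher theory also departs from the classical one. Every topos is recovered from its points over locales \cite{joyaltierney}, and reconstruction from ordinary points is known for all topoi with enough points \cite{butzmoerdijk, saadia, hamad, vangool}. Theorem \ref{thm:counter} gives a 2-topos with enough points for which the reconstruction above fails, even if Stone spaces are replaced by all $\infty$-topoi.

Section 2 treats regular sites. Subsection 2.1 shows that models detect equivalences of stacks. Subsection 2.2 contains the main technical step, a finite resolution of any left exact functor by cells and models. Subsection 2.3 gives the equivalence and its pseudo-inverse, followed by examples in 2.4.

Section 3 treats coherent sites. Their Boolean-valued models are the models of a regular site of finite families (3.1), and maps of opfibrations out of them are automatically finitary (3.2). The duality theorem is in 3.3 and the counterexample in 3.4.

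Section 4 constructs comma sites (4.1), then proves the descent theorem (4.2) and conceptual completeness (4.3).

\subsection{Standard notation}

Fix integers $n,m\ge0$. We write \emph{$n$-category} for $(\infty,n)$-category, and all constructions are understood up to coherent equivalence. The category $\V$ of small $n$-categories is presentable and cartesian closed, and $\V$-enriched categories are $(n+1)$-categories \cite{gepnerhaugseng}. Functors, limits and Kan extensions are $\V$-enriched unless we say otherwise; see \cite{heine} for this theory. We write $[\A,\D]$ for the functor category, $\Nat$ for its hom-objects, $y$ for the Yoneda embedding and $\A_0$ for the underlying $\infty$-category. When $\A$ is large we work in a larger universe.

The maximal subgroupoid of $X\in\V$ is $X^\simeq$. A functor is \emph{surjective} if it is essentially surjective on objects. Its \emph{full image} is the full subcategory on the objects that it reaches. The $k$-cell is $D_k$; for $k>n$ and $X\in\V$ we have $X^{D_k}=X^{D_n}$. The cells are compact generators of $\V$, and compact objects are closed under finite products.

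A \emph{finite limit} is a finite conical limit or a cotensor with a compact $n$-category. Finite limits commute with filtered colimits in $\V$. A functor is \emph{left exact} if it preserves finite limits, and \emph{finitary} if it preserves conical filtered colimits. The finitary functors form a full subcategory $\Fin(\A,\D)$ of $[\A,\D]$.

For $\B$ small with finite limits, $\Lex\B\subseteq[\B,\V]$ is the full subcategory of left exact functors. It is reflective and closed under filtered colimits, and the embedding $\B^\op\to\Lex\B$ preserves finite colimits. We recall the form that Gabriel--Ulmer duality takes here, following Kelly \cite{kelly}.

\begin{Prop}\label{prop:GU}
Let $\B$ be a small $\V$-category with finite limits.
\begin{enumerate}
\item Each $A\in\Lex\B$ is the filtered colimit of the $\B(b,-)$, indexed by the pairs $(b,a)$ with $a\in A(b)^\simeq$. Thus $(\Lex\B)_0=\mathrm{Ind}(\B_0^\op)$.
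\item Left Kan extension $F\mapsto\wt F$ is an equivalence $[\B^\op,\V]\simeq\Fin(\Lex\B,\V)$, and $\wt F(A)=\colim_{(b,a)}F(b)$. The functor $F\mapsto\wt F(A)$ preserves colimits and finite limits.
\item Suppose $\D$ is a cocomplete $\V$-category and $\B^\op\subseteq\D$ is a full subcategory closed under finite colimits. If the functors $\D(b,-)$ are finitary and jointly conservative, then $\D\simeq\Lex\B$.
\end{enumerate}
\end{Prop}
\begin{proof}
The functor $A^\simeq$ is left exact on $\B_0$. So the indexing category in (1) is filtered, and $\colim\B(b,-)\to A$ is an equivalence on maximal subgroupoids. Both sides preserve cotensors with cells, so it is an equivalence. Part (2) follows, since $\wt F(A)$ is the colimit of $F$ weighted by $A$. In (3) the functor $\D\to\Lex\B$ is a finitary conservative right adjoint. The unit is invertible on representables, and hence everywhere by (1).
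\end{proof}

By the Grothendieck construction \cite{buckley, nuiten}, functors $\B^\op\to\V$ are the same as fibrations over $\B$ of a suitable variance. We always work with the functors.

\section{Stacks over Regular Sites}

We begin with sites whose covers are single arrows. The main argument takes place here, and the coherent case will be reduced to it.

\subsection{Definitions and properties of stacks and models}

\begin{Defn}
A functor of $n$-categories has \emph{level $0$} if it is an equivalence, and \emph{level $j+1$} if all its hom-functors have level $j$. Let $\V_m\subseteq\V$ consist of those $X$ for which $X\to1$ has level $m+2$.
\end{Defn}

Level $1$ means fully faithful. For $(n,m)=(0,0)$, $(1,0)$, $(1,1)$ and $(2,2)$ the objects of $\V_m$ are sets, posets, categories and bicategories. For $f\colon X\to Y$ and $k\ge1$, evaluation at the two objects of $D_k$ gives a functor
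\[ \partial_kf\colon X^{D_k}\longrightarrow Y^{D_k}\times_{Y\times Y}(X\times X). \]

\begin{Prop}\label{prop:level}
Let $j\ge0$.
\begin{enumerate}
\item Functors of level $j$ are closed under weighted limits and filtered colimits in the arrow category of $\V$.
\item If $f$ has level $j+1$, then its diagonal and each $\partial_kf$ have level $j$.
\item If every $\partial_kf$ is an equivalence, then $f$ is fully faithful.
\end{enumerate}
\end{Prop}
\begin{proof}
If $\alpha,\beta\colon D_k\to X$ have objects $x_0,x_1$ and $x'_0,x'_1$, then
\begin{equation}\label{eq:hom}
X^{D_k}(\alpha,\beta)\simeq X(x_0,x_0')\times_{X(x_0,x_1')^{D_{k-1}}}X(x_1,x_1').
\end{equation}
Homs also commute with conical limits and filtered colimits, so (1) follows by induction on $j$.

For (2), a fully faithful functor is a monomorphism, and the homs of a diagonal are the diagonals of the homs. This proves the claim about diagonals by induction. If $f$ is fully faithful, the domain and codomain of $\partial_kf$ are the same full subcategory of $Y^{D_k}$. If $j\ge1$, then \eqref{eq:hom} shows that each hom-functor of $\partial_kf$ is a pullback of the diagonal of $(f_{x_0,x_1'})^{D_{k-1}}$, which has level $j-1$.

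For (3), take maximal subgroupoids and the fibre over a pair of objects. This shows that each hom-functor of $f$ is an equivalence on spaces of $(k-1)$-cells.
\end{proof}

It follows that $\V_m$ is closed under weighted limits and filtered colimits, and that mapping spaces into its objects are $m$-truncated. Every functor between objects of $\V_m$ has level $m+2$.

\begin{Defn}
A \emph{site} is a small $\V$-category $\B$ with finite limits and a collection of families $(b_s\to b)$, called \emph{covers}, which contains the equivalences and is closed under pullback and composition. A family is \emph{covering} if some cover refines it. The site is \emph{coherent} if its covers are finite, and \emph{regular} if each cover has exactly one member.

A \emph{morphism of sites} $u\colon\B\to\C$ is a left exact functor that sends covers to covering families. It is \emph{conservative} if a family is covering whenever its image is.
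\end{Defn}

\begin{Defn}
A \emph{sieve} on $b$ is a pointwise fully faithful map $R\to yb$. The sieve generated by a family is spanned by the arrows that factor through one of its members, up to equivalence. A \emph{stack} is a functor $F\colon\B^\op\to\V_m$ such that $F(b)\to\Nat(R,F)$ is an equivalence whenever $R$ is generated by a cover. Stacks form a full subcategory $\St(\B)$ of $[\B^\op,\V_m]$, closed under weighted limits.
\end{Defn}

This is Street's notion of descent \cite{street1982b}. A sieve contains all higher cells between its members, so descent data are indexed by comma objects as well as by pullbacks.

\begin{Defn}
A \emph{model} of $\B$ is a left exact $M\colon\B\to\V$ that sends covers to jointly surjective families. Models form a full subcategory $\Mod\B$ of $\Lex\B$, closed under filtered colimits. A sieve $R$ on $b$ \emph{holds in} $M$ if every object of $M(b)$ lifts along some member of $R$. Equivalently, the fully faithful functor $\wt R(M)\to M(b)$ is an equivalence.
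\end{Defn}

\begin{Prop}\label{prop:detect}
Let $\B$ be a site and $\M$ a class of models. Suppose that every sieve which holds in all members of $\M$ contains a cover. If $f\colon F\to F'$ is a map of stacks and $\wt f(M)$ is an equivalence for all $M\in\M$, then $f$ is an equivalence.
\end{Prop}
\begin{proof}
The map $f$ has pointwise level $m+2$, and we use induction on the level. Suppose $f$ has level $j+1$. Each $\partial_kf$ is a map of stacks of level $j$, and by Proposition \ref{prop:GU}(2) it is inverted at every $M\in\M$. So it is an equivalence, and $f$ is pointwise fully faithful.

Given $\xi\colon yb\to F'$, the sieve $F\times_{F'}yb$ holds in all members of $\M$. It therefore contains the sieve $R$ generated by some cover. The resulting map $R\to F$ extends to $yb$ because $F$ is a stack, and the extension lifts $\xi$ because $F'$ is a stack. Thus $f$ is also pointwise surjective.
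\end{proof}

For the rest of this section $u\colon\B\to\C$ is a conservative morphism of regular sites. The reader interested only in duality may take $u$ to be the identity. Restriction $u^*\colon\Lex\C\to\Lex\B$ is finitary, preserves models, and has a left adjoint $u_!$ extending $u$. Let
\[ \M_u\subseteq\Mod\B \]
be the full image of $\Mod\C$ under $u^*$.

Call a map in $\Lex\C$ \emph{cellular} if it is a transfinite composite of pushouts of maps $\C(c,-)\to\C(c',-)$, where $c'\to c$ is a cover. Maps into a model extend along cellular maps. By the small object argument, every object admits a cellular map to a model.

\begin{Prop}\label{prop:generic}
For each $b\in\B$ there are $M\in\M_u$ and $a\in M(b)$ such that every arrow $b'\to b$ along which $a$ lifts is covering. In particular Proposition \ref{prop:detect} applies to $\M_u$.
\end{Prop}
\begin{proof}
Put $c=ub$. For $A\in\Lex\C$, say that $a\in A(c)$ is \emph{generic} if it lifts only along covering arrows. The identity in $\C(c,c)$ is generic, and genericity passes to filtered colimits.

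Suppose $a\in A(c)$ is generic and $A'$ is a pushout of $A$ along $\C(e,-)\to\C(e',-)$ for a cover $e'\to e$. Write $A$ as a filtered colimit of functors $\C(c_\alpha,-)$ under $\C(c\times e,-)$. Each $c_\alpha\to c$ is covering, since $a$ lifts along it. Now $A'=\colim\C(c_\alpha\times_ee',-)$. If the image of $a$ in $A'(c)$ lifts along $c'\to c$, then one of the covering arrows $c_\alpha\times_ee'\to c$ factors through $c'$. So this image is generic.

Choose a cellular map from $\C(c,-)$ to a model $N$. The image $a\in N(ub)$ of the identity is generic. Since $u$ is conservative, $M=u^*N$ has the required property.
\end{proof}

\subsection{Finite resolutions}

A cover supplies lifts of objects but not of higher cells, so its \v{C}ech nerve is not a resolution. We resolve cells of several shapes at once, and we need to know that finitely many shapes suffice.

\begin{Prop}\label{prop:shapes}
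There is a finite set $\Theta$ of compact connected $n$-categories, with finite sets as mapping spaces between them, that has the following property. Let $U_\bullet\to X$ be an augmented semi-simplicial object of $\V$, with matching objects $W_k$ formed over $X$. If $U_k^\theta\to W_k^\theta$ is surjective for all $k\ge0$ and $\theta\in\Theta$, then
\[ Z^X\simeq\lim_{k\le m+1}Z^{U_k}\qquad\text{for all }Z\in\V_m. \]
The limit is taken over the injective maps in $\Delta_{\le m+1}$, and so is finite.
\end{Prop}
\begin{proof}
The $n$-fold simplicial nerve embeds $\V$ fully faithfully in presheaves of spaces on $\Delta^n$ \cite{bsp}. Its value at $(k_1,\dots,k_n)$ is corepresented by an object of Joyal's category $\Theta_n$. Let $\Theta$ consist of these objects for $k_1,\dots,k_n\le m+2$.

Let $S$ be a Segal space with $m$-truncated values. For $k\ge2$ the composite
\[ S_k\to S(\partial\Delta^k)\to S(\Lambda^k_1) \]
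is an equivalence, and the second map is a pullback of $S_{k-1}\to S(\partial\Delta^{k-1})$. A section of an $r$-truncated map is $(r-1)$-truncated. By induction the $k$-th matching map of $S$ is $(m+1-k)$-truncated, and it is invertible for $k>m+2$. Applying this in each variable, we see that the nerve of any $Z\in\V_m$ is right Kan extended from $(\Delta_{\le m+2})^n$. Thus $\Map(X,Z)\simeq\Map(\nu X,\nu Z)$ for all $X\in\V$, where $\nu$ is the nerve restricted to $(\Delta_{\le m+2})^n$.

By hypothesis $\nu U_\bullet\to\nu X$ is pointwise a semi-simplicial hypercover of spaces, and hence a colimit \cite[\S A.5.3]{luriesag}. So $\Map(X,Z)\simeq\lim_k\Map(U_k,Z)$. These spaces are $m$-truncated, so only the terms with $k\le m+1$ are needed. Replacing $Z$ by its cotensors gives the claim.
\end{proof}

\begin{Defn}
Let $\Fin_u\subseteq[\M_u,\V_m]$ be the full subcategory of those $G$ for which $Gu^*\colon\Mod\C\to\V_m$ is finitary. For $A\in\Lex\B$ let $h_A=\Hom(A,-)\colon\M_u\to\V$. The right Kan extension of $G$ to $\Lex\B$ is
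\[ \overline G(A)=\Nat(h_A,G). \]
\end{Defn}

\begin{Prop}\label{prop:finitary}
If $G\in\Fin_u$, then $\overline G$ is a finitary functor $\Lex\B\to\V_m$.
\end{Prop}
\begin{proof}
It is enough to consider diagrams $A\colon I\to\Lex\B$ indexed by directed posets \cite[\S5.3.1]{luriehtt}. Let $\E=[I,\Lex\B]^\op$, and write $X_\infty=\colim_iX_i$ for $X\in\E$. For $i\in I\cup\{\infty\}$ and $M\in\M_u$ there is a left exact functor
\[ p_{i,M}\colon\E\to\V,\qquad X\mapsto\Hom(X_i,M), \]
and it depends functorially on $i$ and $M$. Call an object of $\E$ \emph{good} if it has the form $u^*N$ for a diagram $N\colon I\to\Mod\C$.

\emph{Step 1. Every $X\in\E$ receives an arrow from a good object that each $p_{i,M}$ sends to a surjection.} Apply the left adjoints of the evaluation functors $[I,\Lex\C]\to\Lex\C$ to the generating cellular maps. The small object argument for these maps gives $u_!X\to N$ with every $N_i$ a model. Since $I$ is a poset, each attached map evaluates at $i\in I\cup\{\infty\}$ to a generating cellular map or to an identity. So $u_!X_i\to N_i$ is cellular for all such $i$. By adjunction, every map from $X_i$ to an object of $\M_u$ extends to $u^*N_i$.

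Replace $\E$ by a small full subcategory that contains $A$ and is closed under finite limits and under a choice of these arrows.

\emph{Step 2. A resolution of $A$.} We construct an augmented semi-simplicial object $U_\bullet\to yA$ in $[\E^\op,\V]$ such that each $U_k$ is a finite sum of presheaves $\theta\times yX$ with $\theta\in\Theta$ and $X$ good. Suppose this has been done below degree $k$, and let $W_k$ be the matching object. It is a finite conical limit of $yA$ and the earlier terms.

Fix $\theta\in\Theta$. The functor $F\mapsto(F^\theta)^\simeq$ preserves conical limits, and it preserves sums because $\theta$ is connected. It sends $\theta'\times yX$ to the product of the finite set $\Map(\theta,\theta')$ with the presheaf on $\E_0$ represented by $X^\theta$. Finite sums of representables on $\E_0$ are closed under finite limits, so $(W_k^\theta)^\simeq$ is such a sum. We obtain finitely many objects $X_{\theta,s}$ and a pointwise surjection
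\[ \coprod_syX_{\theta,s}\to W_k^\theta. \]
Choose $X'_{\theta,s}\to X_{\theta,s}$ as in Step 1. Let $U_k=\coprod_{\theta,s}\theta\times yX'_{\theta,s}$, with the induced map to $W_k$.

\emph{Step 3. Evaluation.} The functor $F\mapsto\wt F(p_{i,M})$ is a filtered colimit of evaluations. So it preserves finite limits and takes pointwise surjections to surjections. By Steps 1 and 2, the augmented object
\[ \wt U_\bullet(p_{i,M})\to\Hom(A_i,M) \]
satisfies the hypothesis of Proposition \ref{prop:shapes}. We apply that proposition to the values of $G$ and take the end over $\M_u$. This gives
\[ \overline G(A_i)\simeq\lim_{k\le m+1}\Nat\bigl(\wt U_k(p_{i,-}),G\bigr), \]
naturally in $i\in I\cup\{\infty\}$. By the Yoneda lemma, the $k$-th term is naturally a finite product of objects $G(u^*N_i)^\theta$, for diagrams $N\colon I\to\Mod\C$. In particular $\overline G(A_i)$ is small and lies in $\V_m$. By hypothesis $\colim_iG(u^*N_i)\simeq G(u^*N_\infty)$. Finite limits commute with filtered colimits, so $\colim_i\overline G(A_i)\simeq\overline G(A_\infty)$.
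\end{proof}

\subsection{The Grothendieck construction for stacks}

\begin{Con}[Evaluation at models]
For a stack $F$, let $\ev F$ be the restriction of $\wt F$ to $\M_u$. This defines a functor $\ev\colon\St(\B)\to\Fin_u$.
\end{Con}

\begin{Con}[Pseudo-inverse to evaluation]
For $G\in\Fin_u$ define $F_G\colon\B^\op\to\V_m$ by
\[ F_G(b)=\overline G(\B(b,-))=\Nat\bigl(M\mapsto M(b),\,G\bigr). \]
\end{Con}

\begin{Thm}\label{thm:regular}
For a conservative morphism $u\colon\B\to\C$ of regular sites, $\ev\colon\St(\B)\to\Fin_u$ is an equivalence of $(n+1)$-categories. In particular, for every regular site,
\[ \St(\B)\simeq\Fin(\Mod\B,\V_m). \]
\end{Thm}
\begin{proof}
For any $F\colon\B^\op\to\V$ and $G\in\Fin_u$, the universal properties of the two Kan extensions give
\[ \Nat(F,F_G)\simeq\Nat(\wt F,\overline G)\simeq\Nat(\wt F|_{\M_u},G). \]
A sieve generated by a cover holds in every model, so this formula shows that $F_G$ is a stack. It also shows that $G\mapsto F_G$ is right adjoint to $\ev$.

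By Propositions \ref{prop:finitary} and \ref{prop:GU}(2) we have $\wt{F_G}\simeq\overline G$. Since $\M_u$ is full in $\Lex\B$, the functor $\overline G$ restricts to $G$. So the counit is invertible. The left adjoint is conservative by Propositions \ref{prop:detect} and \ref{prop:generic}, so the unit is invertible too.
\end{proof}

For a map $H\to G$ of $\V$-valued functors, we call $G^{D_k}\times_{G\times G}(H\times H)$ its \emph{$k$-th kernel}. Write $e_b$ for the functor $M\mapsto M(b)$ on $\Mod\B$.

\begin{Cor}\label{cor:barr}
Let $\B$ be a regular site whose representables are stacks.
\begin{enumerate}
\item The functor $b\mapsto e_b$ from $\B$ to $[\Mod\B,\V_m]$ is fully faithful and left exact, and sends covers to pointwise surjections.
\item Let $\D\subseteq\Fin(\Mod\B,\V_m)$ be the smallest class that contains each $e_b$, and contains $G$ whenever some pointwise surjection $e_b\to G$ has all its kernels in $\D$. Then $\D$ consists exactly of the finitary functors that preserve small products.
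\end{enumerate}
\end{Cor}
\begin{proof}
Part (1) is immediate from the theorem. For (2), suppose that the kernels of a pointwise surjection $e_b\to G$ preserve products. The comparison $G(\prod M_s)\to\prod G(M_s)$ is surjective because $e_b$ preserves products, and fully faithful because the kernels do. So every member of $\D$ preserves products.

Conversely let $G$ be finitary and preserve products. By the theorem, the maps $\xi\colon e_b\to G$ form a small jointly surjective family. One of them is pointwise surjective. For otherwise we could choose for each $\xi$ an object of some $G(M_\xi)$ outside its image, and these would form an object of $G(\prod M_\xi)$ outside every image.

We now show that $G\in\D$ by induction on the level of a map $G\to e_{b'}$, beginning with $G\to e_1$. Level $0$ is trivial. If the map has level $j+1$, choose a pointwise surjection $e_b\to G$. Its $k$-th kernel is finitary and preserves products. By Proposition \ref{prop:level}(2) it has a map of level $j$ to the $k$-th kernel of $e_b\to e_{b'}$, which is some $e_{b''}$ by (1). So the kernels lie in $\D$, and so does $G$.
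\end{proof}

\begin{Rk}
For $n=m=0$, part (1) is Barr's embedding theorem \cite{barr1971}, and Theorem \ref{thm:regular} with part (2) is essentially Makkai's theorem \cite{makkai1990}. The idea of covering a left exact functor by a model comes from \cite{barr1986, makkai1990}. What is added here is the resolution of Subsection 2.2 and the induction on level. If $\B$ is closed under the quotients in (2), which is the analogue of Barr-exactness, then $\B$ itself is the category of functors on $\Mod\B$ that preserve products and filtered colimits.
\end{Rk}

\subsection{Examples}

\begin{Ex}[Filtered categories]
Take $n=m=1$ and let $\B^\op$ be the 2-category of finitely presentable categories, so that $\Lex\B=\Cat$. Let the covers be generated by the inclusions $K\to K^\triangleright$ that adjoin a terminal object. The models are the filtered categories, with all functors and natural transformations. So the finitary pseudo-functors from filtered categories to $\Cat$ are exactly the stacks on this site.
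\end{Ex}

\begin{Ex}[Bicategories with extension properties]
Take $n=m=2$ and let $\B^\op$ consist of the compact objects of $\V_2$. Any set of homomorphisms $K\to K'$ between them generates a regular site. Its models are the bicategories in which every diagram of shape $K$ extends to $K'$ up to equivalence. Theorem \ref{thm:regular} identifies the finitary trihomomorphisms from these to bicategories with the stacks on $\B$.
\end{Ex}

\section{Stacks over Coherent Sites}

The models of a coherent site need not be closed under products, and a left exact functor need not have a weakly universal map to a model. Both defects disappear when models are allowed to vary over a Stone space.

\subsection{Definitions and properties of Boolean-valued models}

Let $\D$ be one of $\V$, $\V_m$ and $\Lex\B$. A \emph{sheaf} on a Stone space $T$ is a functor $A\colon\Clop(T)^\op\to\D$ on the poset of clopen sets that sends finite disjoint unions to products. Sheaves form a $\V$-category $\D(T)$. For $\phi\colon T'\to T$, the direct image $\phi_*$ has a left exact left adjoint $\phi^*$.

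The stalk at $t$ is $A_t=\colim_{U\ni t}A(U)$. Stalks are jointly conservative: a lifting problem against a map of compact $n$-categories that can be solved on every stalk can be solved on a finite clopen partition, and hence globally.

\begin{Con}[The opfibration of sheaves]\label{con:plus}
Let $\D^+$ be the $\V$-category of pairs $(T,A)$ with $A\in\D(T)$, where
\[ \Hom\bigl((T,A),(T',A')\bigr)=\coprod_{\phi\colon T'\to T}\Hom(A,\phi_*A'). \]
It is an opfibration over $\Stone^\op$ with transport $\phi^*$.

More precisely, let $\mathscr Q\to\Stone^\op$ be the ordinary opfibration with fibres $\Clop(T)^\op$ and transport $\phi^{-1}$. Opfibrations of higher categories are exponentiable \cite{loubaton, gepnerheine}, and $\D^+$ is the full subcategory of sheaves in the exponential of $\D\times\Stone^\op$ by $\mathscr Q$ over $\Stone^\op$. Thus a functor $\A\to\D^+$ over $\Stone^\op$ is a functor $\A\times_{\Stone^\op}\mathscr Q\to\D$ that is a sheaf in the second variable.
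\end{Con}

Finite products in $\D^+$ are given by disjoint union. The conical colimit of a diagram $(T_i,A_i)$ is $(\lim T_i,\colim\pi_i^*A_i)$, where the $\pi_i$ are the projections. In the filtered case both the clopen sets and the sections over them are the filtered colimits of those of the $(T_i,A_i)$. Tensors with connected $n$-categories are formed in the fibres.

\begin{Defn}
A \emph{Boolean-valued model} of a coherent site $\B$ is a pair $(T,M)$ in $(\Lex\B)^+$ whose stalks are models. These form a full sub-opfibration $\Mod^+\B$, with fibres $\Mod_T\B$.
\end{Defn}

\begin{Con}[Finite families]
Let $\Fam\B$ be the $\V$-category of finite families $(b_s)_{s\in S}$ of objects of $\B$, with
\[ \Hom\bigl((b'_r)_{r\in R},(b_s)_{s\in S}\bigr)=\coprod_{\phi\colon R\to S}\ \prod_r\B(b'_r,b_{\phi r}). \]
It has finite limits, and pullbacks are formed member by member. Call an arrow a cover if, for each $s$, the members lying over $s$ form a cover of $b_s$. This makes $\Fam\B$ a regular site. A conservative morphism $u$ of coherent sites induces a conservative morphism $\Fam u$.
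\end{Con}

\begin{Prop}\label{prop:fam}
Let $\B$ be a coherent site.
\begin{enumerate}
\item There is an equivalence $(\Lex\B)^+\simeq\Lex(\Fam\B)$, compatible with restriction along morphisms of sites. It identifies $\Mod^+\B$ with $\Mod(\Fam\B)$.
\item Stacks on $\B$ are equivalent to the stacks on $\Fam\B$ that send finite sums to products.
\end{enumerate}
\end{Prop}
\begin{proof}
Identify $(\Fam\B)^\op$ with the full subcategory of $(\Lex\B)^+$ on the finite spaces with representable stalks. It is closed under finite colimits, and $(b_s)_{s\in S}$ corepresents
\[ (T,A)\longmapsto\coprod_{\phi\colon T\to S}\ \prod_sA(\phi^{-1}s)(b_s). \]
These functors are finitary. They are jointly conservative, since $(1,1)$ corepresents the set $\Clop(T)$ and $(b,1)$ corepresents $\coprod_UA(U)(b)$. So Proposition \ref{prop:GU}(3) applies.

By the same formula, $(T,A)$ is a model of $\Fam\B$ exactly when, for each cover of $b$ and each object of $A(U)(b)$, there is a finite clopen partition of $U$ on each piece of which the object lifts along a member of the cover. As $U$ is compact, this says that the stalks are models.

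For (2), the presheaves on $\Fam\B$ that send sums to products are the right Kan extensions of presheaves on $\B$. The sieve of a cover of $(b_s)$ restricts on $\B$ to the sum of the corresponding sieves on the $b_s$. So the two descent conditions agree.
\end{proof}

\subsection{Cocartesian functors}

Fix a conservative morphism $u\colon\B\to\C$ of coherent sites, and let $\M_u^+\subseteq\Mod^+\B$ be the full image of $\Mod^+\C$. It is a sub-opfibration, closed under finite products, and Proposition \ref{prop:fam} identifies it with $\M_{\Fam u}$. We write $\Cocart(\M_u^+,\V_m^+)$ for the $(n+1)$-category of functors over $\Stone^\op$ that preserve cocartesian arrows.

Say that $G\colon\M_u^+\to\V_m$ \emph{preserves stalks} if each map
\[ \colim_{U\ni t}G(U,M|_U)\to G(*,M_t) \]
is an equivalence.

\begin{Prop}\label{prop:sections}
Taking global sections identifies $\Cocart(\M_u^+,\V_m^+)$ with the full subcategory of $[\M_u^+,\V_m]$ on the functors that preserve finite products and stalks.
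\end{Prop}
\begin{proof}
By Construction \ref{con:plus}, a functor $\Phi$ over $\Stone^\op$ is a functor $G'$ on triples $(T,M,U)$ that is a sheaf in $U$. The triples with $U=T$ form a reflective copy of $\M_u^+$, with unit $(T,M,U)\to(U,M|_U,U)$. If $\Phi$ is cocartesian then $G'$ inverts these units. Functors inverting the units are equivalent to functors $G$ on $\M_u^+$, and the sheaf condition says that $G$ preserves finite products.

Since stalks are jointly conservative, $\Phi$ commutes with every $\phi^*$ exactly when it commutes with restriction to points. This says that $G$ preserves stalks.
\end{proof}

\begin{Prop}\label{prop:stalks}
A functor $G\colon\M_u^+\to\V_m$ that preserves finite products preserves stalks if and only if $Gu^*$ is finitary.
\end{Prop}
\begin{proof}
Both conditions concern only $H=Gu^*\colon\Mod^+\C\to\V_m$. A stalk is a filtered colimit in $\Mod^+\C$, which gives one implication.

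Suppose that $H$ preserves stalks. We first treat a filtered diagram $N\colon I\to\Mod\C$ of ordinary models, with colimit $N_\infty$. By cofinality we may assume that $I$ is the poset of finite subsets of a set $S$. Let $T=2^S$. The clopen sets $U_i=\{t\mid i\subseteq t\}$ form a basis of neighbourhoods of the point $S$.

Let $N'$ be the sheaf on $T$ that is universal among sheaves with natural maps $N_i\to N'(U_i)$. Mapping into skyscraper sheaves shows that its stalk at $t$ is $\colim_{i\subseteq t}N_i$. So $N'$ is a Boolean-valued model, with stalk $N_i$ at the point $i$ and $N_\infty$ at the point $S$. It maps to the constant sheaf $\underline{N_\infty}$, and we obtain squares
\[
\xymatrix{
(*,N_i)\ar[r]\ar[d] & (U_i,N')\ar[d]\\
(*,N_\infty)\ar[r] & (U_i,\underline{N_\infty})
}
\]
natural in $i$. Restriction to the point $i\in U_i$ retracts the right column onto the left one. Put
\[ P_i=H(U_i,N')\times_{H(U_i,\underline{N_\infty})}H(*,N_\infty). \]
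Then each map $\sigma_i\colon H(*,N_i)\to P_i$ has a retraction over $H(*,N_\infty)$. Since $H$ preserves the stalk at $S$, we have $\colim P_i\simeq H(*,N_\infty)$. Thus the comparison
\[ \gamma\colon\colim_i H(*,N_i)\to H(*,N_\infty) \]
is the filtered colimit of the $\sigma_i$. A lifting problem for $\gamma$ against a map of compact $n$-categories factors through some $\sigma_i$, and the retraction solves it. Taking the products of cells with the maps from spheres to a point, we conclude that $\gamma$ is an equivalence.

Now let $(T,N)$ be a filtered colimit of Boolean-valued models $(T_i,N_i)$, and let $\Phi$ correspond to $H$ under Proposition \ref{prop:sections}. By the case just treated, $\colim\pi_i^*\Phi(N_i)\to\Phi(N)$ is an equivalence on stalks. Taking global sections shows that $H$ is finitary.
\end{proof}

\subsection{The duality theorem}

\begin{Thm}\label{thm:coherent}
For a conservative morphism $u\colon\B\to\C$ of coherent sites there is an equivalence of $(n+1)$-categories $\St(\B)\simeq\Cocart(\M_u^+,\V_m^+)$. It sends $F$ to a functor $\Phi$ with $\Phi(M)_t=\wt F(M_t)$. In particular, for every coherent site,
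\[ \St(\B)\simeq\Cocart(\Mod^+\B,\V_m^+). \]
\end{Thm}
\begin{proof}
Theorem \ref{thm:regular} identifies stacks $F$ on $\Fam\B$ with functors $G\colon\M_u^+\to\V_m$ such that $Gu^*$ is finitary. By Propositions \ref{prop:fam}, \ref{prop:sections} and \ref{prop:stalks}, it remains to show that $F$ sends finite sums to products exactly when $G$ preserves finite products.

If $F$ sends sums to products, then $\wt F$ preserves finite products of representables. By Proposition \ref{prop:GU}(1) it preserves all finite products, and so does $G$.

Conversely suppose that $G$ preserves finite products. We show that $\overline G$ does. The terminal object, with $T=\emptyset$, lies in $\M_u^+$ and so is preserved. The product functor $\M_u^+\times\M_u^+\to\M_u^+$ is the discrete opfibration whose fibre over $(T,M)$ is the set $\Clop(T)$. Moreover
\[ h_{A\times A'}(T,M)=\coprod_{U\in\Clop(T)}h_A(U,M|_U)\times h_{A'}(T\setminus U,M|_{T\setminus U}). \]
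So $h_{A\times A'}$ is the left Kan extension of $h=h_A\pi_1\times h_{A'}\pi_2$ along the product functor, and
\[ \overline G(A\times A')\simeq\Nat(h,G\pi_1)\times\Nat(h,G\pi_2). \]
The projection $\pi_1$ has the right adjoint $M\mapsto(M,1)$, and left Kan extension along $\pi_1$ is restriction along this adjoint. As $h_{A'}(1)=1$, the first factor is $\Nat(h_A,G)=\overline G(A)$. Likewise the second is $\overline G(A')$.
\end{proof}

\begin{Cor}\label{cor:deligne}
In a coherent site, a sieve that holds in every model contains a cover. Models detect equivalences of stacks.
\end{Cor}
\begin{proof}
Apply Proposition \ref{prop:generic} to $\Fam\B$ to obtain $(T,M)$ and $a\in M(T)(b)$. If a sieve on $b$ holds in every stalk of $M$, then by compactness $a$ lifts along a finite subfamily. This subfamily is therefore covering. The second claim is Proposition \ref{prop:detect}.
\end{proof}

The duality also determines the morphisms between categories of stacks. A family of maps of stacks $F_s\to F$ is \emph{locally surjective} if each object of each $F(b)$ lifts to some $F_s$ on every member of some cover of $b$. A \emph{model of $\B'$ in $\St(\B)$} is a left exact functor that sends covers to locally surjective families.

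\begin{Cor}\label{cor:morphisms}
Let $\B$ and $\B'$ be coherent sites, and suppose that the homs of $\B'$ lie in $\V_m$. The $(n+1)$-category of models of $\B'$ in $\St(\B)$ is equivalent to $\Cocart(\Mod^+\B,\Mod^+\B')$.
\end{Cor}
\begin{proof}
By Theorem \ref{thm:coherent}, a functor $\B'\to\St(\B)$ is a family of functors $\Mod_T\B\to[\B',\V_m(T)]$, natural in $T$. By Corollary \ref{cor:deligne}, finite limits and local surjectivity are both tested at models. So the functor is a model exactly when the family lands in $\Mod_T\B'$. Finally, every left exact functor on $\B'$ takes values in $\V_m$, by Proposition \ref{prop:GU}(1).
\end{proof}

\begin{Rk}
For $n=m=0$ and $u$ the identity, Theorem \ref{thm:coherent} is a form of the strong conceptual completeness theorem of Makkai \cite{makkai1987} and Lurie \cite{lurieultra}, with ultraproducts appearing as stalks over Stone--\v{C}ech compactifications. We owe two ideas to \cite{lurieultra}: sheaves of models on Stone spaces are the weakly projective pro-objects, and compatibility with ultraproducts forces a functor to be finitary.

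For $n=m=1$, Corollary \ref{cor:morphisms} says that the geometric morphisms between coherent 2-topoi are the morphisms between their 2-fibrations of models. Up to reversing 1-cells, these are hom-bicategories in the tricategory of fibrations over $\Stone$ defined in \cite{buckley}.
\end{Rk}

\subsection{Examples}

\begin{Ex}[2-stacks]
Let $\B$ be a coherent site which is a category or a bicategory, and take $n=m=2$. Stacks on $\B$ are fibred bicategories satisfying descent, as studied in \cite{breen, caviglia}. By Theorem \ref{thm:coherent}, to give one is to assign a sheaf of bicategories on $T$ to each sheaf of models on a Stone space $T$, functorially and compatibly with pullback.
\end{Ex}

The next example has infinite covers. Take $n=m=1$. A model of a site in an $\infty$-topos $\mathscr X$ is a left exact functor into the category objects of $\mathscr X$ that sends covers to families which are effective epimorphic on objects.

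\begin{Thm}\label{thm:counter}
There is a site $\B$, whose homs are ordinary categories, with the following properties.
\begin{enumerate}
\item A single model detects equivalences of stacks on $\B$.
\item In every $\infty$-topos, all 2-cells between morphisms of models of $\B$ are invertible.
\item There is a family of 2-functors from models of $\B$ in $\mathscr X$ to stacks of categories on $\mathscr X$, natural in the $\infty$-topos $\mathscr X$, whose restriction to ordinary models is not of the form $\wt F$ for any presheaf $F$ on $\B$.
\end{enumerate}
\end{Thm}
\begin{proof}
Let $\mathscr I$ be the free category on objects $P_k$ and $Q_k$, for $k\ge0$, with an arrow $P_{k+1}\to P_k$ and two arrows $Q_k\to P_0$. Let $\B^\op$ be the closure of the representables under finite colimits in the 2-category $[\mathscr I,\Cat]$, where $\Cat=\V_1$. Then $\Lex\B=[\mathscr I,\Cat]$.

Define $M\in\Lex\B$ as follows. Write $a\le_kb$ when $b-a\in2^k\mathbb N$, and let $M(P_k)$ be the poset $(\mathbb Z,\le_k)$. Let $M(Q_k)$ be the full subposet of $M(P_0)^2$ on the pairs with $a\not\le_kb$. The structure maps are the identity of $\mathbb Z$ and the projections. Let the covers of $\B$ be all the families that $M$ sends to jointly surjective families. Then (1) follows from Proposition \ref{prop:detect}.

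For (2), note that the following are covers:
\begin{enumerate}
\item[(a)] each $P_k\to P_0$;
\item[(b)] the empty family on $Q_k\times_{P_0^2}P_k^{D_1}$;
\item[(c)] the diagonal $P_0\to P_0^{D_1}$, together with all the maps $Q_k\times_{P_0^2}P_0^{D_1}\to P_0^{D_1}$;
\item[(d)] the map $X\to X^{D_1}\times_{Y^{D_1}}Y$, where $X\to Y$ is $P_k\to P_0$ or $Q_k\to P_0^2$.
\end{enumerate}
Let $\alpha\colon f\To g\colon N\to N'$ be a 2-cell between morphisms of models in $\mathscr X$, and let $a$ be a local section of the objects of $N(P_0)$. By (a), for each $k$ the arrow $\alpha_a$ lifts locally to an arrow of $N'(P_k)$. By (b), the locus where its endpoints lift to $N'(Q_k)$ is empty. By (c), $\alpha_a$ is invertible. By (d), $\alpha$ is then invertible at every $P_k$ and $Q_k$, and so at every object of $\B$.

By (2), any functor on the underlying $\infty$-category of models in $\mathscr X$ is a 2-functor. Let $G(N)$ be the $0$-truncation of the object of objects of $N(P_0)$. This is natural in $\mathscr X$. Translation by $r\in\mathbb Z$ is an automorphism $\tau_r$ of $M$, and $G(M)$ is the discrete category $\mathbb Z$ with its translation action.

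Let $\mathscr I_k\subseteq\mathscr I$ be the full subcategory on the $P_j$ and $Q_j$ with $j\le k$. Each $b\in\B^\op$ is left Kan extended from some $\mathscr I_k$, so $M(b)$ depends 2-functorially on $M|_{\mathscr I_k}$. On this restriction there is a 2-cell $1\To\tau_{2^k}$. Hence each $a\in M(b)$ admits an arrow $a\to\tau_{2^k}a$.

For any presheaf $F$, each object $w$ of $\wt F(M)$ is in the image of an equivariant functor $M(b)\to\wt F(M)$. So there is an arrow $w\to\tau_{2^k}w$ for some $k$. There are no such arrows in $G(M)$, which proves (3).
\end{proof}

\section{Commas and Descent}

Descent data along a morphism of ordinary topoi live on its iterated comma topoi. Models of our sites form $(n+1)$-categories, so we need a comma construction for diagrams of all dimensions up to $n+1$.

\subsection{Comma sites}

Let $\Cat_{n+1}$ be the category of $(n+1)$-categories, enriched over itself. Let $\A$ be the full enriched subcategory of its arrow category on the surjections $i\colon S\to K$ between compact objects. The \emph{kernel} of a functor $q\colon Y\to X$ is the enriched presheaf on $\A$ given by
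\[ \ker q(i)=Y^S\times_{X^S}X^K. \]
Its value at $\{0,1\}\to D_1$ is the comma object of $q$ with itself. This is a kernel--quotient system in the sense of Bourke and Garner \cite{bourkegarner}; kernels indexed by cells have also been proposed by Kern \cite{kern}.

\begin{Prop}\label{prop:quotient}
The colimit of $\ker q$ weighted by $\cod\colon\A\to\Cat_{n+1}$ is the full image of $q$.
\end{Prop}
\begin{proof}
Replacing $X$ by the full image does not change the kernel, so we may assume that $q$ is surjective. Surjections are closed under weighted colimits in the arrow category, and $\A$ is closed under finite colimits. The functors $q\mapsto\ker q(i)$ are finitary. They are jointly conservative on surjections: the identities of cells detect $Y$, and the maps $\{0,1\}\to D_k$ detect the homs of $X$.

By Proposition \ref{prop:GU} in dimension $n+1$, the finitary functor $\cod$ on surjections is left Kan extended from $\A$. This is the claim.
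\end{proof}

\begin{Con}[Comma sites]\label{con:comma}
Let $u\colon\B\to\C$ be a morphism of coherent sites and let $i\colon S\to K$ be in $\A$. Put
\[ \D_i=[S,\Lex\C]\times_{[S,\Lex\B]}[K,\Lex\B]. \]
This is a pullback of presentable $\V$-categories along finitary right adjoints, and so is presentable. Evaluation at an object $s\in S$ is a finitary right adjoint $\D_i\to\Lex\C$; let $l_s$ be its left adjoint. These evaluations are jointly conservative because $i$ is surjective.

Let $\C_i^\op$ be the closure under finite colimits of the objects $l_s\C(c,-)$. Then $\D_i\simeq\Lex\C_i$ by Proposition \ref{prop:GU}(3). Give $\C_i$ the covers generated by the images of the covers of $\C$ under the $l_s$. This makes $\C_i$ a coherent site, whose models are the objects of $\D_i$ that evaluate to a model at each $s$. Consequently
\begin{equation}\label{eq:comma}
\Mod_T\C_i\simeq\ker\bigl(u^*\colon\Mod_T\C\to\Mod_T\B\bigr)(i),
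\end{equation}
naturally in the Stone space $T$.
\end{Con}

\subsection{Descent}

We use the enriched Grothendieck construction \cite[Theorem C]{nuiten}: the $(n+1)$-category of cocartesian functors between two opfibrations over $\Stone^\op$ is the hom-object between the corresponding functors $\Stone^\op\to\Cat_{n+1}$. Theorem \ref{thm:coherent} thus reads
\[ \St(\C_i)\simeq\Hom\bigl(\Mod_{(-)}\C_i,\,\V_m(-)\bigr). \]
Under this equivalence, inverse image of stacks is composition with the map on models. By \eqref{eq:comma}, inverse images make $i\mapsto\St(\C_i)$ an enriched functor on $\A$.

\begin{Defn}
The $(n+1)$-category $\Desc(u)$ of \emph{lax descent data} is the limit of $i\mapsto\St(\C_i)$ weighted by $\cod$.
\end{Defn}

So a descent datum begins with a stack on $\C$. Over the site of arrows it has a morphism between the two inverse images of that stack, over the site of 2-cells it has a 2-cell, and so on, all compatible with composition.

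\begin{Thm}\label{thm:descent}
Every conservative morphism $u\colon\B\to\C$ of coherent sites is of effective lax descent. That is, inverse image gives an equivalence of $(n+1)$-categories
\[ \St(\B)\simeq\Desc(u). \]
\end{Thm}
\begin{proof}
The functor $\Hom(-,\V_m(-))$ turns weighted colimits into weighted limits, and weighted colimits of functors on $\Stone^\op$ are computed pointwise. By \eqref{eq:comma} and Proposition \ref{prop:quotient}, the colimit of $i\mapsto\Mod_T\C_i$ weighted by $\cod$ is the full image of $\Mod_T\C$ in $\Mod_T\B$. This is the fibre of $\M_u^+$ over $T$. Hence
\[ \Desc(u)\simeq\Cocart(\M_u^+,\V_m^+), \]
and the comparison functor from $\St(\B)$ becomes evaluation on $\M_u^+$. It is an equivalence by Theorem \ref{thm:coherent}.
\end{proof}

\begin{Rk}
For ordinary categories the full image is also the codescent object of the simplicial diagram of iterated commas \cite{street1982b, bourkegarner}. So for ordinary sites and $n=m=0$, the category $\Desc(u)$ is the usual category of lax descent data, and Theorem \ref{thm:descent} is the descent theorem of \cite{zawadowski, moerdijkvermeulen} for coherent topoi.
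\end{Rk}

\subsection{Conceptual completeness}

Lurie \cite[Theorem A.9.0.6]{luriesag} proved that a coherent morphism of bounded coherent $\infty$-topoi is an equivalence if it induces an equivalence on $\infty$-categories of points. Applied to bounded reflections, this says the following for $n=0$: a morphism of coherent sites that induces an equivalence on models induces an equivalence on $r$-truncated sheaves for every $r$. Sheaves of spaces on a Stone space form a Postnikov complete $\infty$-topos, so such a morphism also induces equivalences on Boolean-valued models.

\begin{Cor}
Let $u\colon\B\to\C$ be a morphism of coherent sites. If $u^*\colon\Mod\C\to\Mod\B$ is an equivalence of $(n+1)$-categories, then inverse image is an equivalence $\St(\B)\simeq\St(\C)$.
\end{Cor}
\begin{proof}
Let $k\le n+1$. Apply Construction \ref{con:comma} to the identities of $\B$ and $\C$, with $i$ the identity of $D_k$. We obtain coherent sites whose models are $[D_k,\Mod\B]$ and $[D_k,\Mod\C]$. The functor $u_!$ gives a morphism between these sites, and it induces an equivalence on models.

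By Proposition \ref{prop:GU}(1), the space-valued models of the underlying $\infty$-category of a site form the underlying $\infty$-category of its models. The same holds for Boolean-valued models. Lurie's theorem therefore gives
\[ \Map(D_k,\Mod_T\C)\simeq\Map(D_k,\Mod_T\B) \]
for every $k$ and $T$. Thus $\Mod^+\C\simeq\Mod^+\B$, and Theorem \ref{thm:coherent} applies.
\end{proof}

\end{document}
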